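# Chemical concentration waves of a camphor disc on a ring: critical ring size, stability, and the breakdown of uniform motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-passage approach is developed for the standing and traveling waves of a camphor disc on a ring-shaped water channel. The bifurcation diagram is obtained in closed form, and the sign of one elementary expression separates two cases. In the first case, the wave speed is unique and the pitchfork bifurcation is supercritical on every ring. In the second case, the pitchfork is supercritical below a unique critical ring radius and subcritical above it. This answers a question left open by Frank. The stability of the standing wave is determined, and explicit conditions are given under which the slope of the diagram decides the nonlinear stability of traveling waves of any speed. Some such condition is necessary: above an explicit limiting friction, fast waves undergo a Hopf bifurcation, beyond which no standing or traveling wave is stable.

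## 1. Introduction

A camphor disc on water lowers the surface tension around itself and can be driven by the gradient that it creates. Nagayama, Nakata, Doi and Hayashima [1] modeled this motion by coupling Newton's law to a reaction-diffusion equation. On the infinite line, they found that motion sets in through a pitchfork bifurcation, which can be supercritical for small discs and is subcritical for large ones.

Since experiments often use ring channels, Frank [2] studied the model with periodic boundary conditions. He expressed the traveling waves in terms of three constants that had to be found numerically, and obtained a supercritical diagram for one set of parameters. Whether the subcritical case occurs on a ring was left open. The moving branches were described as stable, but their spectrum was not examined.

Related work treats uniformly spaced camphor boats [3], center manifold reductions near onset [4], pairs of discs [5], and the existence of solutions [6]. The closest recent study is that of Anderson and Dean [7], who consider an overdamped point particle with linear response on a ring. They show that its speed is unique and its pitchfork supercritical. They treat stability analytically near onset and numerically beyond it. Their uniqueness argument uses the positivity of the Fourier coefficients of a point source. For a disc these coefficients change sign, and the model of [1, 2] also has inertia and a nonlinear surface tension.

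We have three goals. The first is to decide, for all parameters, when the pitchfork on a ring is subcritical, and to count the waves far from onset. The second is to prove nonlinear stability along entire branches. The third is to show that uniform motion can become unstable, and to find the threshold exactly in the limit of fast waves.

In dimensionless form, the position $y$ and velocity $v$ of the disc and the camphor concentration $u$ obey [1, 2]

$$
\dot y=v,\qquad \dot v=-\Gamma(u)\,u_x\big|_{x=y}-\mu v,\qquad \Gamma(u)=\frac{a\gamma}{(1+au)^2}, \tag{1.1}
$$

$$
u_t=u_{xx}-ku+F(x-y). \tag{1.2}
$$

Here $a,\gamma,\mu,k>0$, and $x$ has period $2\pi R$. The source $F$ equals $1$ within distance $r$ of the origin and $0$ elsewhere, with $0<r<\pi R$. We write

$$
\ell=\pi R,\qquad d=\ell-r,\qquad \kappa=\sqrt k,\qquad \rho=\kappa r .
$$

The subscript $\infty$ refers to the infinite line.

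## 2. First-passage perspective of the wave pattern of a camphor disc

### 2.1. First-passage point of view

In the coordinate $z=x-y(t)$ the model reads

$$
u_t=u_{zz}+vu_z-ku+F(z),\qquad \dot v=-\Gamma(u(0))\,u_z(0)-\mu v. \tag{2.1}
$$

Waves are equilibria $(u,v)=(g,c)$ of (2.1). By reflection we may take $c\ge0$.

It is useful to replace $k$ by a complex number $\sigma$ with $\operatorname{Re}\sigma>0$. Let $g_\sigma$ be the periodic solution of $g''+cg'-\sigma g+F=0$, and put

$$
p=\sqrt{\sigma+\tfrac{c^2}4}-\tfrac c2,\qquad q=p+c,\qquad 
\Phi(\sigma)=\frac{\sinh(d\sqrt\sigma)}{\sinh(\ell\sqrt\sigma)} .
$$

Then $pq=\sigma$, and

$$
(p+q)\,g_\sigma(z)=
\begin{cases}
\dfrac{1-\Phi(p^2)e^{pz}}{p}+\dfrac{1-\Phi(q^2)e^{-qz}}{q}, & |z|\le r,\\[2ex]
\dfrac{\sinh(pr)\,e^{p(z-\ell)}}{p\sinh(p\ell)}+\dfrac{\sinh(qr)\,e^{-q(z-\ell)}}{q\sinh(q\ell)}, & r\le z\le 2\ell-r .
\end{cases} \tag{2.2}
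$$

The two pieces and their derivatives match because $\sinh(xd)e^{\pm xr}+\sinh(xr)e^{\mp xd}=\sinh(x\ell)$.

Unless stated otherwise, $p$ and $q$ are taken at $\sigma=k$. The profile $g=g_k$ has $g(0)=U$ and $g'(0)=-cH$, where

$$
U=\frac1{p+q}\left[\frac{1-\Phi(p^2)}p+\frac{1-\Phi(q^2)}q\right],\qquad 
H=\frac{\Phi(p^2)-\Phi(q^2)}{q^2-p^2}. \tag{2.3}
$$

At $c=0$ we have $H=-\Phi'(k)$. The standing wave always exists, and a wave of speed $c>0$ exists if and only if

$$
\mu=M(c):=\frac{a\gamma H}{(1+aU)^2}. \tag{2.4}
$$

Thus the bifurcation diagram is the graph of an elementary function, which tends to $0$ as $c\to\infty$. On the line, (2.3) and (2.4) hold with $\Phi_\infty=e^{-r\sqrt\sigma}$.

We also need the Fourier representation. For $n\in\mathbb Z$ let

$$
\omega_n=\frac nR,\qquad F_n=\frac{\sin\omega_nr}{\omega_n\ell},\qquad k_n=k+\omega_n^2,\qquad \zeta_n=k_n-ic\omega_n ,
$$

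with $F_0=r/\ell$. Then $g=\sum F_ne^{i\omega_nz}/\zeta_n$. With $\xi=c^2$,

$$
U=\sum_n\frac{F_nk_n}{|\zeta_n|^2},\qquad H=\sum_n\frac{F_n\omega_n^2}{|\zeta_n|^2},\qquad 
|\zeta_n|^2=k_n^2+\xi\omega_n^2=(\omega_n^2+p^2)(\omega_n^2+q^2). \tag{2.5}
$$

Although the $F_n$ change sign, they define a positive function. Let a Brownian particle with generator $\partial_x^2$ start at $r$. Let $f_\ell(t)\,dt$ be the probability that it first leaves $(0,\ell)$ during $dt$ and does so through $0$. It is classical [8] that $\Phi(\sigma)=\int_0^\infty e^{-\sigma t}f_\ell\,dt$ and

$$
f_\ell(t)=\sum_nF_n\omega_n^2e^{-\omega_n^2t}=\frac{\Lambda_\ell\big(1/(4t)\big)}{\sqrt{4\pi t^3}},\qquad 
\Lambda_\ell(\tau)=\sum_{j\in\mathbb Z}x_je^{-x_j^2\tau},\quad x_j=r+2j\ell . \tag{2.6}
$$

By its definition, $f_\ell$ is positive and increases with $\ell$. Its limit $f_\infty$ is the term $j=0$.

**Lemma 1.** *For $r<\ell_1<\ell_2\le\infty$, the ratio $f_{\ell_2}(t)/f_{\ell_1}(t)$ is nondecreasing in $t$.*

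*Proof.* For $\alpha>0$, termwise integration of the first series in (2.6) gives

$$
\int_0^\infty e^{-\alpha^2\tau}\Lambda_\ell\,d\tau=\frac1R\sum_{n\ge1}e^{-\alpha\omega_n}\sin\omega_nr
=\frac{\sin(r/R)}{2R\,[\cosh(\alpha/R)-\cos(r/R)]}.
$$

The denominator is entire of order $1/2$ in $\alpha^2$, with simple zeros at $-x_j^2$. The transform is therefore a positive multiple of $\prod_j(1+\alpha^2/x_j^2)^{-1}$. Hence $\Lambda_\ell$ is proportional to the density of a sum of independent exponential variables with rates $x_j^2$.

Every rate is nondecreasing in $\ell$. So every summand decreases with $\ell$ in the likelihood ratio order, which compares two densities by the monotonicity of their ratio. This order is preserved by sums of independent variables with log-concave densities, and by limits in distribution [9, Sec. 1.C]. Thus $\Lambda_{\ell_2}/\Lambda_{\ell_1}$ is nonincreasing in $\tau=1/(4t)$. The case $\ell_2=\infty$ follows by a limit. ∎

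We next set up the stability problem. System (2.1) is semilinear parabolic in $L^2\times\mathbb R$. Near a wave, its nonlinearity is analytic on $W^{7/4,2}\times\mathbb R$, because this Sobolev norm controls $u_z(0)$. The linearization has compact resolvent.

By [10, Theorems 5.1.1 and 5.1.3], a wave is exponentially asymptotically stable for (2.1) if all eigenvalues have negative real part. It is Lyapunov unstable if one has positive real part. We use *stable* and *unstable* in this nonlinear sense.

The eigenvalue problem for a perturbation $(h,\eta)$ is

$$
\lambda h=h''+ch'-kh+\eta g',\qquad (\lambda+\mu)\eta=-\Gamma\,[h'(0)+\theta h(0)],
$$

where, from now on,

$$
\Gamma=\Gamma(U),\qquad \theta=\frac{2acH}{1+aU}.
$$

For $\operatorname{Re}\lambda>-k$, the first equation has the unique solution $h=\eta\,(g_k'-g_{k+\lambda}')/\lambda$. The eigenvalues in this half-plane are therefore, with multiplicity, the zeros of

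$$
E(\lambda)=\lambda+\mu-\Gamma L(\lambda),\qquad 
L(\lambda)=\sum_{n\ne0}\frac{F_n(\omega_n^2-i\theta\omega_n)}{\zeta_n(\zeta_n+\lambda)}=\frac{N(k)-N(k+\lambda)}{\lambda}. \tag{2.7}
$$

Here $N(\sigma)=-g_\sigma''(0)-\theta g_\sigma'(0)$. By (2.2), with $p$ and $q$ taken at $\sigma$,

$$
N(\sigma)=\Phi(q^2)+(p+\theta)S(\sigma),\qquad S(\sigma)=-g_\sigma'(0)=\frac{\Phi(p^2)-\Phi(q^2)}{p+q}. \tag{2.8}
$$

The series in (2.7) generalizes the point-particle characteristic function of [7].

Differentiating the Fourier series in $c$ gives $L(0)=(cH)'-\theta U'$. Hence

$$
E(0)=\mu-(cM)'. \tag{2.9}
$$

Since $E$ is real on the real axis and tends to $+\infty$ as $\lambda\to+\infty$, a wave with $E(0)<0$ is unstable.

### 2.2. Standing waves

**Result 1.** *The standing wave is stable for $\mu>\mu_c$ and unstable for $\mu<\mu_c$, where*

$$
\mu_c=M(0)=\frac{-a\gamma\,\Phi'(k)}{\big[1+a(1-\Phi(k))/k\big]^2}.
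$$

*Proof.* For $c=0$ we have $\theta=0$ and $N=\Phi$. Therefore

$$
L(\lambda)=\int_0^\infty e^{-\lambda\tau}\int_\tau^\infty e^{-kt}f_\ell(t)\,dt\,d\tau .
$$

For $\operatorname{Re}\lambda\ge0$ this gives $\Gamma|L(\lambda)|\le\Gamma L(0)=\mu_c$, whereas $|\lambda+\mu|\ge\mu$. So $E$ has no zero there if $\mu>\mu_c$. If $\mu<\mu_c$, then $E(0)<0$. ∎

### 2.3. Traveling waves

We now determine the shape of the diagram. The pitchfork at $\mu_c$ is supercritical if $\partial_\xi M<0$ at $\xi=0$, and subcritical if $\partial_\xi M>0$ there. Define

$$
\Delta=6\rho(1+\rho)e^{-\rho}-\Big(\frac ka+1-e^{-\rho}\Big)(3+3\rho-\rho^2). \tag{2.10}
$$

**Result 2.** *Fix $a$, $k$ and $r$.*

*(a) Let $\Delta\le0$. On every ring the pitchfork is supercritical and $M'(c)<0$ for all $c>0$. There is exactly one positive wave speed for $\mu<\mu_c$, and none for $\mu\ge\mu_c$.*

*(b) Let $\Delta>0$. There is a unique $R_c\in[r/\pi,\infty)$ such that the pitchfork is supercritical for $r/\pi<R<R_c$ and subcritical for $R>R_c$. In the latter case there are at least two positive speeds for $\mu_c<\mu<\max M$.*

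*(c) Let $\Delta>0$. On the line and on all sufficiently large rings, $M$ has exactly one critical point in $c>0$, a nondegenerate maximum. There are then exactly two positive speeds for $\mu_c<\mu<\max M$.*

*(d) If $r\sqrt k\ge7$, the pitchfork is subcritical on every ring and for every $a$.*

The proof first compares rings of different size and then treats the line.

**Comparison of rings.** Let $K_1(t)$ be the convolution of $e^{-p^2t}$ and $e^{-q^2t}$ on $t\ge0$, and let $K_2=K_1*K_1$. The Laplace transforms of $K_1$, $K_2$ and $K_2'$ at $\omega_n^2$ are $|\zeta_n|^{-2}$, $|\zeta_n|^{-4}$ and $\omega_n^2|\zeta_n|^{-4}$. Put

$$
A=\int_0^\infty f_\ell K_2'\,dt,\qquad C=\int_0^\infty f_\ell K_2\,dt>0,\qquad B=A+kC .
$$

Equations (2.5) and (2.6) give

$$
H=\int_0^\infty f_\ell K_1\,dt>0,\qquad \partial_\xi H=-A,\qquad \partial_\xi U=\tfrac12\partial_kH=-B. \tag{2.11}
$$

By dominated convergence, $H$, $U$ and their $\xi$-derivatives tend to those of the line as $\ell\to\infty$, locally uniformly in $\xi\ge0$.

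By (2.11), $H$ increases strictly with $\ell$. By (2.3), $U$ decreases with $\ell$. On the line,

$$
(p+q)U_\infty=2\int_0^re^{-(p+q)x/2}\cosh\frac{cx}2\,dx\ \ge\ \frac4c\,e^{-(p+q)r/2}\sinh\frac{cr}2=2(p+q)H_\infty .
$$

Consequently, on every ring,

$$
U\ge2H. \tag{2.12}
$$

From (2.4) and (2.11),

$$
\frac{\partial_\xi M}{M}=\frac{2B}{1/a+U}-\frac AH. \tag{2.13}
$$

In view of (2.12), this has the same sign as

$$
Q_\ell(\xi)=\frac{2kH}{1/a+U-2H}-\frac AC. \tag{2.14}
$$

The first term increases strictly with $\ell$. The ratio $A/C$ is the mean of $K_2'/K_2$ with respect to the weight $f_\ell K_2$. Being a convolution of exponentials, $K_2$ is log-concave, so $K_2'/K_2$ is nonincreasing. By Lemma 1, enlarging the ring multiplies the weight by a nondecreasing function, which cannot raise this mean. We conclude that

$$
Q_\ell(\xi)\ \text{increases strictly with }\ell\text{ and tends to }Q_\infty(\xi),\quad\text{for each }\xi\ge0. \tag{2.15}
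$$

**The line has at most one fold.** Put

$$
b=\frac{cr}2,\qquad w=b^2,\qquad s=\sqrt{w+\rho^2},\qquad m=\frac{s^2}{s+1},\qquad D=\frac{b^2}{b\coth b-1}.
$$

On the line $H=r^2e^{-s}\sinh b/(2sb)$, so (2.11) gives

$$
A=\frac{r^2H}8\Big(\frac1m-\frac1D\Big),\qquad B=\frac{r^2H}{4m}>0 .
$$

By (2.13), $\partial_\xi M_\infty$ is a positive multiple of

$$
Z=2\sqrt H-\Big(\frac1a+U\Big)Y,\qquad Y=\frac{A}{B\sqrt H}=\frac{1-m/D}{2\sqrt H}.
$$

When $Z$ is differentiated, two terms cancel by (2.11), leaving

$$
\partial_\xi Z=-\Big(\frac1a+U\Big)\partial_\xi Y. \tag{2.16}
$$

We show that $\partial_\xi Y>0$. With $D'=dD/dw$, direct differentiation gives

$$
8mD^2\sqrt H\;\partial_wY=X:=(D-m)^2+4m^2D'-2DP,\qquad P=\frac{s^2(s+2)}{(s+1)^3}. \tag{2.17}
$$

We need a lower bound for $D'$ and an upper bound for $P$.

The expansion $1/D=2\sum_{j\ge1}(w+j^2\pi^2)^{-1}$ shows that $D$ increases from $D(0)=3$. Moreover, $D$ satisfies the Riccati equation $2wD'=w-D(D-3)$. We claim that

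$$
D'\ge\beta(D):=\frac{D}{2D^2-2D+3}. \tag{2.18}
$$

For $w>0$ this is equivalent to $w\ge W(D)$, where

$$
W(D)=\frac{D(D-3)}{1-2\beta}=D^2-2D-1-\frac{7D-3}{2D^2-4D+3}.
$$

We have

$$
W'=2D-2+\frac{14D^2-12D-9}{(2D^2-4D+3)^2},\qquad \frac1\beta=2D-2+\frac3D .
$$

For $D=3+x$,

$$
3(2D^2-4D+3)^2-D(14D^2-12D-9)=12x^4+82x^3+186x^2+135x .
$$

Hence $0<W'\beta<1$ for $D>3$.

The function $w-W(D(w))$ vanishes at $w=0$. If it were negative somewhere, it would be negative on an interval $(w_1,w_2]$ and zero at $w_1$. On that interval the Riccati equation would give $D'<\beta$. The derivative $1-W'D'$ of the function would then be positive, a contradiction. This proves (2.18) for $w>0$, and by continuity at $w=0$.

For $P$ we use

$$
\frac1{1-P}-m-1=\frac{s^2}{s^3+4s^2+4s+1}<\frac18 ,
$$

which holds because $s^3+4s\ge4s^2$. Together with $1/x\ge2/D-x/D^2$ for $x>0$, it gives

$$
P<1-\frac1{m+9/8}\le1-\frac2D+\frac{m+9/8}{D^2}.
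$$

Inserting both bounds into (2.17), we find

$$
X>(1+4\beta)m^2-2\Big(D+\frac1D\Big)m+D^2-2D+4-\frac9{4D}.
$$

This quadratic in $m$ has no real zero, since for $D\ge3$

$$
(1+4\beta)\Big(D^2-2D+4-\frac9{4D}\Big)-\Big(D+\frac1D\Big)^2=\frac{6D^3-2D^2-19D-12}{4D^2(2D^2-2D+3)}>0 .
$$

Thus $X>0$, and (2.16) gives $\partial_\xi Z<0$ for all $\xi\ge0$.

**Conclusion of the proof.** At $\xi=0$ on the line we have $s=\rho$, $D=3$, $2kH=\rho e^{-\rho}$ and $kU=1-e^{-\rho}$. Hence

$$
\sqrt H\,Z\big|_{\xi=0}=\frac{\Delta}{6k(1+\rho)} .
$$

If $\Delta\le0$, then $Z\le0$ and so $Q_\infty\le0$ for all $\xi\ge0$. By (2.15), $Q_\ell<0$ for all $\xi\ge0$ on every ring. This proves (a).

If $\Delta>0$, then $Q_\ell(0)$ increases strictly and continuously to a positive limit. Since $M\to0$ as $c\to\infty$, this proves (b).

In the same case, $M_\infty$ first rises and eventually decays. So $\partial_\xi M_\infty$ has exactly one zero $\xi_\infty$, and this zero is simple. By (2.15), $\partial_\xi M<0$ for $\xi\ge\xi_\infty$ on every ring. On $[0,\xi_\infty+1]$ we have $M\to M_\infty$ with two derivatives. Therefore $\partial_\xi M$ has exactly one zero for large $\ell$, and it is simple. This proves (c).

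Finally, put $m_j=\int_0^\infty t^je^{-kt}f_\ell\,dt$. At $\xi=0$ we have $K_2=t^3e^{-kt}/6$, so $6A=3m_2-km_3$. Moments are log-convex, and $x\le x\coth x\le x+1$. Hence

$$
\frac{km_3}{m_2}\ge\frac{km_1}{m_0}=\frac{\kappa\ell\coth\kappa\ell-\kappa d\coth\kappa d}2\ge\frac{\rho-1}2 .
$$

For $\rho\ge7$ this gives $A\le0$ and $Q_\ell(0)>0$, which proves (d). ∎

On a given ring, (2.13) at $\xi=0$ shows that the pitchfork is subcritical when

$$
-6k\,\Phi'\Phi''>\Big(\frac ka+1-\Phi\Big)(3\Phi''+k\Phi''')\qquad\text{at }\sigma=k, \tag{2.19}
$$

and supercritical when the strict inequality is reversed. If $R_c>r/\pi$, it is the only radius at which the two sides agree. The proof also shows that, for all parameters, $M'(c)<0$ when $c$ is large.

### 2.4. Stability of traveling waves

**Result 3.** *A wave of speed $c>0$ is unstable if $M'(c)>0$. It is stable if $M'(c)<0$ and at least one of the following conditions holds:*

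$$
\text{(i)}\quad \mu\le\frac{k^2}{k+a}\,\frac qc,\qquad\qquad \text{(ii)}\quad a\gamma r\le8k^{3/2}.
$$

Since $q>c$, condition (i) covers all speeds, discs and rings when $\mu\le k^2/(k+a)$. For any parameters, it also covers all sufficiently slow waves.

The proof uses a second positivity property.

**Lemma 2.** *For $c>0$ and $\sigma=k+i\Omega$ with $\Omega$ real, $|S(\sigma)|\le S(k)\,|\sigma|/k$.*

*Proof.* Let $G_\sigma$ be the periodic Green function of $\sigma-\partial_z^2-c\partial_z$. Then $S(\sigma)=G_\sigma(-r)-G_\sigma(r)$. Let $\psi$ solve

$$
\psi_t=\psi_{xx}+c\psi_x\quad(|x|<\ell),\qquad \psi(\pm\ell,t)=0,\qquad \psi(x,0)=1,
$$

and let $\hat\psi$ be its Laplace transform in time. We have $G_\sigma(\ell+x)=G_\sigma(0)[1-\sigma\hat\psi(x,\sigma)]$, because both sides solve the same Dirichlet problem. Thus

$$
\frac{S(\sigma)}\sigma=G_\sigma(0)\,\big[\hat\psi(-d,\sigma)-\hat\psi(d,\sigma)\big].
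$$

The first factor is the Laplace transform of a positive heat kernel. It suffices to prove $\psi(-x,t)\ge\psi(x,t)$ for $0<x<\ell$. Then $S(\sigma)/\sigma$ is the transform of a nonnegative function, and the bound follows.

The even function

$$
\chi(x,t)=\frac{e^{cx/2}\psi(x,t)+e^{-cx/2}\psi(-x,t)}{2\cosh(cx/2)}
$$

solves $\chi_t=\chi_{xx}+c\tanh(cx/2)\chi_x$. We may approximate the initial value $1$ by smooth, even, compactly supported functions that are nonincreasing in $|x|$, and pass to the limit afterwards.

On $(0,\ell)$, the derivative $\chi_x$ solves a linear parabolic equation with nonpositive initial and boundary values. So $\chi_x\le0$, and hence $\chi_t\ge\chi_{xx}+c\chi_x$. Since $\chi=\psi$ at $x=0$, at $x=\ell$ and at $t=0$, the comparison principle gives $\chi\ge\psi$ on $(0,\ell)$. This is the required inequality. ∎

*Proof of Result 3.* By (2.4) and (2.9), $E(0)=-cM'(c)$. This proves the instability statement.

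Now let $M'(c)<0$, so that $E(0)>0$. Suppose that $E(i\Omega)=0$ for a real $\Omega\ne0$. We show that both (i) and (ii) must fail.

For (i), put $\sigma=k+i\Omega$, and let $\tilde p,\tilde q$ be the values of $p,q$ at $\sigma$. The real part of $i\Omega E(i\Omega)=0$ is

$$
\Omega^2=\Gamma\,[\operatorname{Re}N(\sigma)-N(k)].
$$

We have $\operatorname{Re}\tilde q\ge q$, so $|\tilde p|\le|\sigma|/q$. Also $\operatorname{Re}\tilde q^{\,2}=k+c\operatorname{Re}\tilde q\ge q^2$, so the positivity of $f_\ell$ gives $|\Phi(\tilde q^{\,2})|\le\Phi(q^2)$. Using (2.8), Lemma 2 and $\Gamma S(k)=\mu c$, we obtain

$$
\Omega^2\le\mu c\left[\Big(\frac{|\sigma|}q+\theta\Big)\frac{|\sigma|}k-\frac kq-\theta\right]\le\mu c\,\Omega^2\left[\frac1{kq}+\frac\theta{2k^2}\right].
$$

Since $\theta<2aS(k)<2a/q$, it follows that $1<\mu c(k+a)/(k^2q)$. So (i) fails.

For (ii), subtract the equations $E(\pm i\Omega)=0$ to obtain

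$$
1=-\Gamma\sum_{n\ne0}\frac{F_n(\omega_n^2-i\theta\omega_n)}{\zeta_n(\zeta_n+i\Omega)(\zeta_n-i\Omega)} .
$$

One of the numbers $|\zeta_n\pm i\Omega|$ is at least $|\zeta_n|$, and the other is at least $k_n$. Moreover, $|F_n|\le r/\ell$ and $|\zeta_n|^2\ge\max(k_n^2,\,2c|\omega_n|k_n)$. Hence

$$
1\le\Gamma r\left[\frac1\ell\sum_{n\ne0}\frac{\omega_n^2}{k_n^3}+\frac\theta{2c}\,\frac1\ell\sum_{n\ne0}\frac1{k_n^2}\right].
$$

Comparison with an integral gives $\ell^{-1}\sum_{n\neq0}k_n^{-2}\le1/(2\kappa^3)$. For the first sum, divide $f_\ell\le f_\infty$ by $r$ and let $r\to0$. This gives $\ell^{-1}\sum\omega_n^2e^{-\omega_n^2t}\le(4\pi t^3)^{-1/2}$. Integration against $t^2e^{-kt}/2$ then yields $\ell^{-1}\sum\omega_n^2k_n^{-3}\le1/(8\kappa^3)$.

By (2.12), $\theta/c\le aU/(1+aU)$. Therefore

$$
1\le\frac{\Gamma r}{8\kappa^3}\Big(1+\frac{2\theta}c\Big)\le\frac{a\gamma r}{8\kappa^3}\,\frac{1+3aU}{(1+aU)^3}<\frac{a\gamma r}{8\kappa^3}.
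$$

So (ii) fails.

It remains to exclude zeros with positive real part. Replace $(\mu,\gamma)$ by $(\varepsilon\mu,\varepsilon\gamma)$ with $0<\varepsilon\le1$. The wave is unchanged, and (i) or (ii) continues to hold. The characteristic function becomes $E_\varepsilon=\lambda+\varepsilon(\mu-\Gamma L)$, and by the above it has no zero on the imaginary axis.

Both $L$ and $L'$ are bounded on $\operatorname{Re}\lambda\ge0$. So the zeros there remain bounded, and their number does not depend on $\varepsilon$. For small $\varepsilon$,

$$
E_\varepsilon(\lambda)=\varepsilon E(0)+\lambda\,[1+O(\varepsilon)] .
$$

This cannot vanish on $\operatorname{Re}\lambda\ge0$, because $|\varepsilon E(0)+\lambda|>|\lambda|$ there. Hence the number of zeros is $0$. ∎

As an example, take the parameters of [2]: $a=0.5$, $\gamma=2$, $k=0.1$, $r=0.2$. Then $\rho<0.064$, so $\Delta<0.41-0.6<0$. Also $a\gamma r=0.2<8k^{3/2}$. Thus, on every ring and for every $0<\mu<\mu_c$, there is exactly one pair of traveling waves, and both waves are stable. This proves the diagram that was obtained numerically in [2] for $R=5$.

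### 2.5. Fast traveling waves

We finally show that a negative slope alone does not ensure stability. Define

$$
\mu_*=\Big(k+\frac1{R^2}\Big)\frac{\pi R-r}{R\sin(r/R)} . \tag{2.20}
$$

We fix $a,k,r,R$ and label the waves by $(c,\mu)$, with $\gamma$ determined by (2.4). Varying $\mu$ at fixed $c$ keeps $\gamma/\mu$ constant, which amounts to varying the mass of the disc.

**Result 4.** *Let $I\subset(0,\infty)$ be a compact interval with $\mu_*$ in its interior. For all sufficiently large $c$ there is a number $\mu_H(c)$, tending to $\mu_*$ as $c\to\infty$, with the following properties.*

*(a) For $\mu\in I$, the wave of speed $c$ is stable if $\mu<\mu_H(c)$ and unstable if $\mu>\mu_H(c)$.*

*(b) At $\mu_H(c)$, a Hopf bifurcation creates solutions with nonconstant periodic velocity. Their period at onset is asymptotic to the lap time $2\pi R/c$.*

*In particular, fix $\mu\neq\mu_*$ and let $\gamma$ be sufficiently large. Then there is exactly one pair of traveling waves. They are stable if $\mu<\mu_*$. If $\mu>\mu_*$, they and the standing wave are all unstable.*

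*Proof.* All estimates below are uniform in $\mu\in I$. As $c\to\infty$, we have $\Phi(p^2)\to d/\ell$ and $\Phi(q^2)\to0$. Hence

$$
\Gamma=\frac\mu H\sim\frac{\mu\ell c^2}{d},\qquad \theta\to0 .
$$

Write

$$
E(\lambda)=\lambda+\mu-\sum_{j\ne0}\frac{e_j}{\zeta_j+\lambda},\qquad e_j=\frac{\Gamma F_j(\omega_j^2-i\theta\omega_j)}{\zeta_j}.
$$

The numerator of $e_j$ is $O(c^2|j|)$, and $|\zeta_j|\ge\max(c|\omega_j|,\omega_j^2)$. Uniformly in $j$, this gives

$$
e_j=O(c),\qquad e_j=O(c^{3/2}|j|^{-1/2}). \tag{2.21}
$$

For fixed $n\ne0$,

$$
\frac{e_n}{ic\omega_n}\to\mu s_n,\qquad s_n=\frac{\sin\omega_nr}{\omega_nd}. \tag{2.22}
$$

Cover the half-plane $\operatorname{Re}\lambda\ge-k/2$ by the strips $|\operatorname{Im}\lambda-c\omega_n|\le c/(2R)$. In the $n$th strip, $|\zeta_j+\lambda|\ge c|j-n|/(2R)$ for $j\ne n$.

In the strip $n=0$, the first bound in (2.21) gives

$$
E(\lambda)-E(0)=\lambda\Big[1+\sum_{j\neq0}\frac{e_j}{\zeta_j(\zeta_j+\lambda)}\Big]=\lambda\,[1+O(1/c)] .
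$$

By Section 2.3, $E(0)=-cM'(c)>0$ for large $c$. So this strip contains no zero with $\operatorname{Re}\lambda\ge0$.

In a strip $n\ne0$ we use the second bound. By Hölder's inequality, $\sum_{j\ne0,n}|j|^{-1/2}|j-n|^{-1}$ is bounded uniformly in $n$. Thus

$$
E(\lambda)=\lambda-\frac{e_n}{\zeta_n+\lambda}+O(c^{1/2}), \tag{2.23}
$$

uniformly in $n$. Here $|\lambda|\ge c/(2R)$, so every zero satisfies $|\zeta_n+\lambda|=O(1)$. Since $\operatorname{Re}(\zeta_n+\lambda)\ge\omega_n^2$, zeros occur only for bounded $|n|$, and $\nu=\lambda-ic\omega_n$ is then bounded.

By (2.22) and (2.23),

$$
\frac{E(ic\omega_n+\nu)}{ic\omega_n}\to1-\frac{\mu s_n}{\nu+k_n}
$$

locally uniformly in $\operatorname{Re}\nu>-k/2$. By Hurwitz's theorem, the eigenvalues in or near the right half-plane are simple, and they are exactly those of the following that lie there:

$$
\lambda_n=ic\omega_n+\mu\,\frac{\sin\omega_nr}{\omega_nd}-k-\omega_n^2+o(1),\qquad n\ne0. \tag{2.24}
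$$

The inequality $|\sin nx|\le|n|\sin x$ for $0<x<\pi$ gives $s_n\le s_1$. Also $k_n>k_1$ for $|n|\ge2$. So the pair $n=\pm1$ is the first to reach the imaginary axis. In the limit it does so at $\mu=k_1/s_1=\mu_*$, while all other eigenvalues are still in the open left half-plane.

At fixed $c$, the function $E$ is affine in $\mu$. The convergence therefore also holds for complex $\mu$ near $\mu_*$, and Cauchy's formula gives $\partial_\mu\lambda_1\to s_1>0$. Hence there is exactly one crossing $\mu_H(c)$, and it is transversal. This proves (a).

At $\mu_H(c)$ there is one simple imaginary pair, it crosses transversally, and there is no other eigenvalue on the imaginary axis. The Hopf theorem for semilinear parabolic equations [11] gives a branch of nonconstant periodic solutions of (2.1), with limiting frequency $c/R+o(1)$. Their velocity is not constant, since for constant $v$ the concentration converges to a steady profile. This proves (b).

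For the last statement, note that $M/\gamma$ does not depend on $\gamma$. It is positive and continuous, and for large $c$ it decreases strictly to zero. For large $\gamma$, (2.4) therefore has exactly one positive root, and this root tends to infinity with $\gamma$. Also $\mu<\mu_c$ for large $\gamma$. Part (a) and Result 1 complete the proof. ∎

## 3. Discussion

The question raised in [2] has a complete answer. The pitchfork on a ring is subcritical precisely when $\Delta>0$ and $R>R_c$, apart from the degenerate radius $R=R_c$ itself. Shrinking the ring can turn a subcritical onset into a supercritical one, but never the reverse.

Under condition (ii), Results 1–3 also give the stability of the branches. For $\Delta\le0$, every traveling wave is stable. For $\Delta>0$ and large rings there is hysteresis: when $\mu_c<\mu<\max M$, the standing wave and the faster wave are stable, and the slower wave is unstable.

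Result 4 shows that a single disc in a uniform channel need not have any stable uniform motion. To our knowledge this instability has not been reported for the camphor model. Formula (2.24) has a simple interpretation. The disc slows down where the concentration is high, and so deposits more camphor there on each lap. The term $\mu s_n$ is the resulting gain of a pattern at rest in the channel, and $k+\omega_n^2$ is its loss by decay and diffusion. The mechanism resembles the loss of steady rotation in the Lorenz waterwheel [12] and in related models of walking droplets [13].

The threshold also shows that the bound in Result 3 is asymptotically sharp. We have $\mu_*\to k+R^{-2}$ as $r\to\pi R$. The largest friction below which $M'(c)<0$ implies stability for all discs, rings and speeds therefore lies between $k^2/(k+a)$ and $k$. The ratio of these bounds tends to $1$ as $a/k\to0$.

Three questions are not settled here. For $\Delta>0$ we have counted the folds only on the line and on large rings; on the remaining rings we know that all folds lie in $c^2<\xi_\infty$. Waves of intermediate speed with $M'(c)<0$ that violate both (i) and (ii) are not classified. Finally, we have not determined the direction of the Hopf bifurcation or the long-time motion beyond it.
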